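\documentclass[aps,prd,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,booktabs}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Black hole mergers in higher derivative gravity at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When one black hole of a binary is infinitely larger than the other, the event horizon of the merger can be found by tracing light rays. In Einsteinian cubic gravity this has been done numerically for couplings $\lambda\lesssim M^4$, where $M$ is the mass of the small black hole, and the behavior at larger coupling was left open. We treat all couplings analytically. The merger always lasts longer than in General Relativity at the same mass, and it lasts longer than $2\ell$, with $\ell=(48\lambda)^{1/4}$, however light the small black hole is. These bounds extend to generalized quasi-topological gravities of any order with non-negative couplings. In the cubic theory, as $\lambda/M^4\to\infty$, the merger converges to that of a massless geometry which is exactly flat outside a radius of order $\ell$. This fixes the growth laws of the duration, the distortion and the area increment. It also shows that the ratio of added area to Wald entropy, which appeared to approach a constant, diverges as $(\lambda/M^4)^{1/6}$.
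\end{abstract}

\maketitle

\section{Introduction}

Gravitational wave detectors now observe black hole (BH) binaries routinely, and the coalescence is where departures from General Relativity (GR) should be most visible~\cite{Berti}. It is also the hardest stage to compute once GR is modified.

The extreme mass ratio (EMR) limit is an exception. Emparan and Mart\'inez~\cite{EM} showed that, when the large BH is infinite in size, the event horizon is the null surface in the geometry of the small BH that approaches a null plane at late times. Three lengths summarize the process: the radius $r_*$ at which the horizons touch, the impact parameter $q_*$ of the generator through that point, and the duration $\Delta_*$. The generators coming from the side of the small BH end up covering an area $\Delta\mathcal A_{\rm tot}=\pi q_*^2$. In GR, for a small BH of mass $M$,
\be
\frac{(r_*,\,q_*,\,\Delta_*)}{2M}=(1.76031,\ 2.67848,\ 5.94676).
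\label{GR}
\ee

Dias, Frassino, Lopes, Paccoia and Rocha~\cite{Dias} applied this method to Einsteinian cubic gravity (ECG)~\cite{ECG}, using continued fraction approximations to the metric for couplings $\lambda\lesssim M^4$. In units of the horizon radius $r_h$, they found that all three lengths first decrease with $\lambda$ and then rise. Their results at larger coupling were inconclusive, so the growth law remained unknown. They also saw indications that $\Delta\mathcal A_{\rm tot}/S_{\rm Wald}$, with $S_{\rm Wald}$ the entropy of the small BH, tends to a constant. Frassino, Lopes and Rocha~\cite{FLR} later studied Einstein-scalar-Gauss-Bonnet gravity, again numerically, and observed that the duration and the area increment follow the photon ring.

Our aim is to determine the merger at every value of the coupling. We work with a family of theories of arbitrary order in the curvature, each of which has a coupling length $\ell$. In ECG, $\ell^4=48\lambda$. We prove the following.

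(i) In all these theories, $r_*$, $q_*$ and $\Delta_*$ exceed the GR values~\eqref{GR} at the same mass. Moreover,
\begin{gather}
\ell<q_*<2\sqrt3\,(2M+\ell),\label{main1}\\
\frac12<\frac{r_*}{q_*}<1,\qquad 2<\frac{\Delta_*}{q_*}<1+\frac\pi2 .\label{main2}
\end{gather}

(ii) In ECG at fixed $\lambda$, the three lengths increase strictly with $M$. As $M\to0$ they tend to $\hat r\ell$, $\hat q\ell$ and $\hat\Delta\ell$. The pure numbers $\hat r,\hat q,\hat\Delta$ are those of a limiting geometry that is exactly flat for $r\ge\sqrt6\,\ell$.

(iii) In ECG, $\Delta\mathcal A_{\rm tot}/S_{\rm Wald}$ diverges as $\sqrt\lambda/r_h^2$. The finite limit belongs instead to the non-caustic generators, and equals $\pi^2/2$.

We never solve the field equation. We compare its solutions with each other and with explicit functions, using standard maximum principle and Sturm arguments~\cite{PW}. Comparisons with Schwarzschild are familiar from bounds on photon spheres~\cite{Hod}, but those assume energy conditions, which we do not.

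Section~\ref{sec:BH} derives the properties of the BH metrics. Section~\ref{sec:Mergers} turns them into results (i)--(iii), and Section~\ref{sec:Disc} discusses their scope. We set $G=c=1$.

\section{Black holes in Einsteinian cubic gravity and beyond\label{sec:BH}}

\subsection{The field equation}

Four-dimensional generalized quasi-topological gravities~\cite{HKM,BCuniv,BCH} add to the Einstein-Hilbert Lagrangian one invariant of each order $n\ge3$ in the curvature, with coupling $\alpha_n$. Their static, spherically symmetric BHs have the form
\be
ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2 ,
\ee
where $f(r)$ obeys Eq.~(3) of Bueno and Cano~\cite{BCuniv},
\begin{multline}
r(1-f)-2M=\sum_{n}\alpha_n\Big(\frac{f'}{r}\Big)^{n-3}\Big[\frac{f'^3}{n}+\frac{(n-3)f+2}{(n-1)r}f'^2\\
+\frac{2f(1-f)f'}{r^2}-\frac{ff''}{r}(rf'+2-2f)\Big].
\label{BC}
\end{multline}
We take this equation to define the class. We assume that all $\alpha_n\ge0$, and that at least one, but only finitely many, are nonzero. ECG has only $\alpha_3=12\lambda$~\cite{BCbh,HM}.

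By a BH we mean, as in Ref.~\cite{Dias}, a smooth solution on $r\ge r_h$ with $f(r_h)=0$, $f'>0$ and $f\to1$ at infinity. Our statements hold for every such solution. These solutions have been constructed numerically~\cite{BCbh,BCuniv}. For completeness, the Appendix verifies that in ECG they exist for all $M>0$.

Let a dot denote $r\,d/dr$, and define
\be
\begin{gathered}
A=1-f,\qquad P=\dot f,\qquad \chi=\frac{P}{2r^2},\\
h=P+2A,\qquad Q=-\dot h .
\end{gathered}
\ee
These satisfy
\be
\dot\chi=-\frac{Q}{2r^2},\quad
\Big(\frac f{r^2}\Big)^{\!\cdot}=\frac{h-2}{r^2},\quad
\Big(\frac A{r^2}\Big)^{\!\cdot}=-\frac{h}{r^2}.
\label{ids}
\ee
A Schwarzschild metric of radius $r_0$ has $h=Q=3r_0/r$. We collect the couplings in three polynomials with non-negative coefficients,
\be
\begin{gathered}
F(\chi)=\sum_n\frac{2^n\alpha_n}{n-1}\chi^{n-1},\\
E(\chi)=\int_0^\chi sF'(s)\,ds,\qquad C(\chi)=\frac{F'(\chi)}{8\chi}.
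\end{gathered}
\ee
Since $r^2f''=P-Q$, the bracket in Eq.~\eqref{BC} equals $r^{-3}[P^3/n+2AP^2/(n-1)+fhQ]$. The field equation therefore reads
\be
\begin{gathered}
fX=\Xi,\qquad X\equiv ChQ/r^3,\\
\Xi\equiv rA(1-F)-r^3E-2M .
\end{gathered}
\label{EOM}
\ee
The coupling length is defined by
\be
F(\ell^{-2})=1 .
\ee
The same scale controls the thermodynamics of small BHs~\cite{BCuniv}. In ECG, $F=48\lambda\chi^2$, so $\ell^4=48\lambda$.

Using Eq.~\eqref{ids} one finds $\dot\Xi=PX-rg$, where
\be
g\equiv(P-A)(1-F)+3r^2E .
\ee
The derivative of Eq.~\eqref{EOM}, and that of $g$, are then
\begin{align}
f\dot X&=-rg,\label{Xdot}\\
\dot g&=3P(1-F)+6r^2E-Q\Big(1-F+\frac{hF'}{4r^2}\Big).\label{gdot}
\end{align}
In particular, $g(r_h)=0$. Term by term we have $3E\ge2\chi F$, so $g\ge P-A(1-F)$. Hence $g\le0$ implies $F<1$, and Eq.~\eqref{gdot} gives
\be
g\le0\ \text{ and }\ Q\le0\quad\Longrightarrow\quad\dot g>0 .
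\label{key}
\ee

Everything below rests on the fact that {\it every BH has $Q>0$}. Suppose instead that $Q\le0$ at some $r_1\ge r_h$.

If $g(r_1)<0$, move inward. As long as $g<0$, Eq.~\eqref{Xdot} makes $X$ more negative, and then \eqref{key} makes $g$ more negative. This contradicts $g(r_h)=0$.

If $g(r_1)\ge0$, then $g>0$ just outside $r_1$, by continuity or by \eqref{key}. As long as $g>0$, $X$ decreases and is negative, so \eqref{key} prevents $g$ from returning to zero. Thus $h$ increases for all $r>r_1$. Then $P=h-2A$ stays above a positive constant at large $r$, which contradicts $f\to1$.

It follows that $h$ and $\chi$ decrease strictly, and that $h\to0$ at infinity. Because $g(r_h)=0$ implies $F<1$ at the horizon, we have $\chi<\ell^{-2}$ everywhere. Integrating $f'=2r\chi$ gives
\be
f<\frac{r^2-r_h^2}{\ell^2}\qquad(r>r_h).
\label{fup}
\ee
With $p=P(r_h)$, the conditions $g=\Xi=0$ at the horizon become
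\be
(1-p)(1-F)=3r_h^2E,\qquad \frac{6M}{r_h}=(2+p)(1-F).
\label{hor}
\ee
Hence $0<p<1$ and $0<2M<r_h$.

\subsection{Comparison with Schwarzschild}

We first show that
\be
h>6M/r .
\label{hlow}
\ee
In terms of $H=h^2/2$, Eq.~\eqref{Xdot} is
\be
\ddot H-3\dot H=\frac{r^4g}{fC}-\frac{\dot C}{C}\dot H ,
\label{Heq}
\ee
where $\dot C\le0$ and $\dot H<0$. Consider a point where $h\le6M/r$. Since $\Xi\ge0$,
\[
A-P=3A-h\ge3(A-2M/r)\ge3AF+3r^2E .
\]
This gives $g\le-hF<0$, so $\ddot H-3\dot H<0$ at that point. The function $H_S=18M^2/r^2$, in contrast, obeys $\ddot H_S-3\dot H_S=10H_S>0$. Therefore $H_S-H$ has no non-negative interior maximum. It is negative at $r_h$ by Eq.~\eqref{hor} and vanishes at infinity, which proves \eqref{hlow}.

Next we need a comparison principle. Call a $C^1$ function on $r>r_a$ {\it admissible} if $0\le f\le1$, $f\to1$ at infinity, $0\le\chi\le\ell^{-2}$, and $f$ is $C^2$ with $Q\ge0$ wherever $h>0$. Every BH is admissible. Let $f_-$ and $f_+$ be admissible, with $fX\le\Xi$ for $f_-$ and $fX\ge\Xi$ for $f_+$ wherever $h>0$. Then
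\be
\limsup_{r\to r_a}\frac{f_--f_+}{r^2}\le0\quad\Longrightarrow\quad f_-\le f_+ .
\label{comp}
\ee
Indeed, otherwise $(f_--f_+)/r^2$ has a positive interior maximum. There Eq.~\eqref{ids} gives $h_-=h_+$. Also $A_+>A_-\ge0$, so $h>0$ and $\chi_+<\chi_-$. The second derivative gives $Q_-\ge Q_+$. At fixed $r$ and $h$,
\[
\frac{\partial\Xi}{\partial A}=r(1-F)+\frac{hF'}{2r}>0 .
\]
We obtain the contradiction $\Xi_+>\Xi_-\ge f_-X_-\ge f_+X_+\ge\Xi_+$.

As a first application, we show that
\be
f\ge1-\frac{2M+\ell}{r}\qquad(r\ge2M+\ell).
\label{flow}
\ee
Set $\ell=1$, so that the coefficients of $F$ sum to one. For $\chi\le1/2$ we then have $F\le\chi^2$, $E\le\chi^3$ and $C\le1/4$. The function $f_-=1-r_0/r$, with $r_0=2M+1$, has $\chi=A/2r^2\le1/2$ on $r\ge r_0$. Consequently
\[
\Xi-fX\ge1-\frac1{r^3}\Big[\frac38A^3+\frac94(1-A)A^2\Big]>0 .
\]
It remains to check that $r_h\le r_0$. If $r_h>1$, then $\chi(r_h)<1/(2r_h^2)$, so $r_h-2M=r_hF+r_h^3E<3/8$. If $r_h\le1$ there is nothing to check. Now \eqref{comp} gives \eqref{flow}.

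\subsection{The strong coupling limit of ECG\label{sec:limit}}

We now specialize to ECG and set $\ell=1$, so that strong coupling means $M\to0$. Here $F=\chi^2$, $E=2\chi^3/3$, $C=1/4$ and $g=h-3A+A\chi^2$. Equation~\eqref{hor} gives the known horizon data~\cite{BCbh} in the form
\be
\chi(r_h)^2=1-p,\quad r_h^4=\frac{p^2}{4(1-p)},\quad \frac{2M}{r_h}=\frac{p(2+p)}3 .
\label{horECG}
\ee
Thus $p$ and $r_h$ increase with $M$, and both vanish as $M\to0$.

{\it Dependence on the mass.} Take two BHs with $M_1<M_2$. The function $f_2$ satisfies $fX<\Xi$ for the mass $M_1$, so \eqref{comp} gives $f_2\le f_1$. We claim that also
\be
h_1<h_2\qquad(r\ge r_{h,2}).
\label{hmono}
\ee
Equation~\eqref{Heq} reads $\ddot H-3\dot H=4r^4\gamma$, with $\gamma=g/f$. Regarded as a function of $h$ and $A$ at fixed $r$, it has
\[
\frac{\partial\gamma}{\partial h}=\frac{1+A\chi/r^2}{f},\qquad
\frac{\partial\gamma}{\partial A}=\frac{h+\chi^2-3-2Af\chi/r^2}{f^2}.
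\]
The difference $H_1-H_2$ vanishes at infinity. It is negative at $r_{h,2}$, because $h_1<2+p_1<2+p_2$.

If \eqref{hmono} failed, $H_1-H_2$ would have a non-negative interior maximum, where $h_1\ge h_2$ and $\gamma_1\le\gamma_2$. At that radius, first lower $h$ from $h_1$ to $h_2$ and then raise $A$ from $A_1$ to $A_2$. Along this path $\chi$ decreases from $\chi_1$ to $\chi_2>0$. Hence $h+\chi^2<(2+p_1)+(1-p_1)=3$, and $\gamma$ decreases strictly on both legs. So $\gamma_1\le\gamma_2$ forces $h_1=h_2$ and $A_1=A_2$. Since $\dot H_1=\dot H_2$ as well, Eq.~\eqref{EOM} gives $M_1=M_2$, a contradiction.

{\it The massless geometry.} As $M$ decreases to zero, $f$ increases and $h$ decreases to limits $f_0$ and $h_0$ on $r>0$. On any compact interval, $f$ is bounded away from zero for small $M$, and $h<3$. Therefore $\dot H=-4r^3\Xi/f$ is uniformly bounded. It follows that $H$, and then $\dot H$, converge uniformly there. The limit $f_0$ is thus positive and admissible, and it solves Eq.~\eqref{EOM} with $M=0$:
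\be
12r^4A=P^2(P+3A)+3fhQ .
\label{massless}
\ee

The function $\chi_0$ is non-increasing and at most $1$, so it has a limit $c\in(0,1]$ as $r\to0$. Since $f_0\le r^2$, we get $f_0/r^2\to c$ and $h_0\to2$. Equation~\eqref{massless} then gives $\dot\chi_0=-Q/2r^2\to(c^2-1)/c$. A bounded function cannot have a nonzero limiting derivative with respect to $\ln r$, so $c=1$. By \eqref{comp}, $f_0$ is the only admissible solution of Eq.~\eqref{massless} with $f_0/r^2\to1$.

Moreover, $h_0$ decreases strictly wherever it is positive. For if $Q=0$ on an interval, then $g=0$ there by Eq.~\eqref{Xdot}. Equation~\eqref{gdot} gives $P(3-\chi^2)=0$, so $P=0$, and then $g=0$ gives $A=0$. In particular, $h_0<2$ and $f_0<r^2$ for all $r>0$.

To locate $f_0$, put $x=r^2/\rho^2$ and $y=1-x$. Take the trial function $f=1-y^3$ for $r<\rho$, and $f=1$ beyond. It has
\[
P=6xy^2,\qquad h=2y^2(1+2x),\qquad Q=24x^2y ,
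\]
and is admissible for $\rho^2\ge3$. With $M=0$, substitution gives
\be
\begin{gathered}
r^3(\Xi-fX)=x^2y^3(\rho^4-w),\\
w=9(1+x)\,y^3+12(1+2x)(1-y^3).
\end{gathered}
\ee
Since $w$ is a weighted average of $9(1+x)$ and $12(1+2x)$, it lies between $9$ and $36$. At the origin, $f/r^2\to3/\rho^2$. We may therefore use $\rho^2=6$ as $f_-$ and $\rho^2=3$ as $f_+$ in \eqref{comp}. Restoring $\ell$,
\be
1-\Big(1-\frac{r^2}{6\ell^2}\Big)_+^3\le f_0\le1-\Big(1-\frac{r^2}{3\ell^2}\Big)_+^3 ,
\label{f0}
\ee
where $(z)_+=\max(z,0)$.

Thus the BH does not disappear as $M\to0$. Its horizon shrinks to zero size, but it leaves behind a curved ball whose radius lies between $\sqrt3\,\ell$ and $\sqrt6\,\ell$. Outside the ball, spacetime is exactly flat. This is possible because the coefficient of $f''$ in Eq.~\eqref{massless} vanishes in flat space. Compactly supported solutions are a known feature of degenerate equations~\cite{PS}.

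\section{Black hole mergers at arbitrary coupling\label{sec:Mergers}}

\subsection{Generators of the merging horizon}

We follow Refs.~\cite{EM,Dias}. The generator with impact parameter $q$ has $\phi=0$ at infinity. Traced backwards, it reaches the radius $r$ at the angle
\be
\phi_q(r)=\int_r^\infty\frac{q\,dr}{r^2\sqrt{1-q^2f/r^2}} .
\label{phi}
\ee
Generators enter the horizon on the caustic line $\phi=\pi$. The non-caustic ones have $q\le q_c$, where $\phi_{q_c}(r_h)=\pi$. The two horizons touch where a generator has its turning point on the caustic,
\be
q_*^2f(r_*)=r_*^2,\qquad\phi_{q_*}(r_*)=\pi .
\label{pinch}
\ee
The duration is the delay of this generator relative to the radial one, between $r_*$ and infinity:
\be
\Delta_*=\int_{r_*}^\infty\bigg(\frac1{\sqrt{1-q_*^2f/r^2}}-1\bigg)\frac{dr}f .
\label{Delta}
\ee

Since $h$ decreases from $2+p$ to zero, Eq.~\eqref{ids} shows that there is exactly one photon sphere. It lies at the radius $r_{\rm ph}$ where $h=2$, and we denote its impact parameter by $q_{\rm ph}$. The function $r/\sqrt f$ increases outside it. For a ray that turns at $r_t>r_{\rm ph}$, substituting $r=r_t/v$ in Eq.~\eqref{phi} gives the angle at the turning point,
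\be
\Phi(r_t)=\int_0^1dv\,\bigg[\int_v^1s\,\big(2-h(r_t/s)\big)\,ds\bigg]^{-1/2}.
\label{Phi}
\ee
This decreases strictly from $\infty$ to $\pi/2$, so Eq.~\eqref{pinch} has exactly one solution.

{\it Ordering of mergers.} Consider two such metrics with $h_1<h_2$ on the exterior of the second. We claim that
\be
r_{*1}<r_{*2},\qquad q_{*1}<q_{*2},\qquad\Delta_{*1}<\Delta_{*2}.
\label{order}
\ee
The first inequality follows from Eq.~\eqref{Phi}. Integrating the last identity in \eqref{ids} from infinity gives $f_1>f_2$. Since $r/\sqrt{f_1}$ is increasing, the second inequality follows from $q_*=r_*/\sqrt{f(r_*)}$. For the third, define
\be
D(r,q)=\pi q-\int_r^\infty\frac{q^2\,dr}{r^2\big(1+\sqrt{1-q^2f/r^2}\,\big)} .
\label{D}
\ee
Equations~\eqref{pinch} and~\eqref{Delta} give $\Delta_*=D(r_*,q_*)$. The function $D$ increases with $r$ and decreases with $f$. Also, $\partial_qD=\pi-\phi_q(r)$ is positive at $r=r_*$ for $q<q_*$. Hence
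\[
\Delta_{*2}>D_2(r_{*2},q_{*1})>D_1(r_{*2},q_{*1})>\Delta_{*1}.
\]

{\it Shape of the pinch-on generator.} Along this generator let $u(\phi)=1/r$, and in this paragraph let a prime denote $d/d\phi$. The orbit equation is
\be
u''=-\omega^2u,\qquad\omega^2=1-\frac h2=f-\frac P2 ,
\ee
with $u(0)=0$, $u'(0)=1/q_*$ and $u'(\pi)=0$. As $\phi$ grows, $\omega$ decreases from $1$. Define $\psi\in[0,\pi/2]$ by $\cos\psi=q_*u'$ and $\sin\psi=q_*u\sqrt f$. Then
\be
\psi'=\frac{\omega^2}{\sqrt f}\le\omega<1
\label{psidot}
\ee
for $\phi>0$, and Eq.~\eqref{Delta} and the definition of $\psi$ give
\be
\frac{\Delta_*}{q_*}=\int_0^\pi\frac{d\phi}{1+\cos\psi},\qquad
\frac{q_*}{r_*}=\int_0^\pi\cos\psi\,d\phi .
\label{angles}
\ee

Equation~\eqref{psidot} gives $\psi<\phi$. To bound $\psi$ from below, consider $W=u'\sin(\phi/2)-\frac12u\cos(\phi/2)$. It obeys
\[
W(0)=W(\pi)=0,\qquad W'=(\tfrac14-\omega^2)\,u\sin(\phi/2).
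\]
Therefore $\omega$ must cross $1/2$ at some $\phi_1<\pi$, which means that $h(r_*)>3/2$. On $(0,\phi_1]$ we have $W<0$, so $u/\sin(\phi/2)$ decreases from its initial value $2/q_*$. This gives
\[
\cos\psi<\tfrac12q_*u\cot(\phi/2)<\cos(\phi/2).
\]
On $(\phi_1,\pi)$ we have $\psi'<1/2$, and $\psi(\pi)=\pi/2$. On both intervals, then,
\be
\phi/2<\psi\le\min(\phi,\pi/2).
\ee
Inserting this in Eq.~\eqref{angles}, and using $r_*=q_*\sqrt{f(r_*)}$, proves \eqref{main2}.

Finally, $(4f-1)/r^2$ has logarithmic-radius derivative $(4h-6)/r^2$. It is therefore largest at the radius $r_1>r_*$ where $h=3/2$. Since $q_*^{-2}>f(r_1)/r_1^2$ and $f\ge(4f-1)/3$, we obtain
\be
q_*^2<\frac{3r^2}{4f(r)-1}\qquad\text{whenever }f(r)>\tfrac14 .
\label{qup}
\ee

\subsection{Merger properties}

{\it All couplings.} Equations~\eqref{hlow} and~\eqref{order} show that $r_*$, $q_*$ and $\Delta_*$ exceed their GR values at the same mass. Equation~\eqref{fup} gives $q_*>q_{\rm ph}>\ell$. Taking $r=2(2M+\ell)$ in Eqs.~\eqref{flow} and~\eqref{qup} gives the upper bound in \eqref{main1}. This completes the proof of result (i). In particular, for every mass,
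\be
\Delta_*>2\ell,\qquad r_*>\ell/2,\qquad\Delta\mathcal A_{\rm tot}>\pi\ell^2 .
\label{floor}
\ee

This is consistent with the dips found in Ref.~\cite{Dias}, which compare BHs of equal $r_h$ and hence of different masses. The shortest duration reported there is $\Delta_*=5.679\,r_h$, at $\lambda/r_h^4=0.0121$. At that coupling $2M=0.852\,r_h$. The merger that is $4.5\%$ quicker than in GR at fixed radius is thus $12\%$ slower at fixed mass. By \eqref{floor}, once $\lambda>3.3\,r_h^4$ all three lengths exceed the GR values at fixed radius too.

The non-caustic generators behave differently. Inserting $0<f/r^2<\ell^{-2}$ in $\phi_{q_c}(r_h)=\pi$ gives
\be
\frac{\pi r_h}{\sqrt{1+\pi^2r_h^2/\ell^2}}<q_c<\pi r_h .
\label{qc}
\ee
(The lower bound is immediate if $q_c\ge\ell$.) So $q_c$ stays tied to the horizon, and $q_c/r_h\to\pi$ as $r_h/\ell\to0$.

{\it Strong coupling in ECG.} Equations~\eqref{hmono} and~\eqref{order} show that $r_*$, $q_*$ and $\Delta_*$ increase strictly with $M$. To identify their limits, set $\ell=1$ and let $\Phi_0$ be the angle~\eqref{Phi} computed from $h_0$. It diverges as $r_t\to0$, because $h_0\to2$, and then decreases strictly until it reaches $\pi/2$. Hence $\Phi_0(\hat r)=\pi$ has exactly one solution.

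For each $r_t>0$ we have $h_0(r_t)<2$, so dominated convergence gives $\Phi(r_t)\to\Phi_0(r_t)$. It follows that $r_*\to\hat r$ and $q_*\to\hat q\equiv\hat r/\sqrt{f_0(\hat r)}$. The integrand in Eq.~\eqref{D} is at most $q^2/r^2$, so also $\Delta_*\to\hat\Delta\equiv D_0(\hat r,\hat q)$. This proves result (ii). With $\ell$ restored, as $\lambda/r_h^4\to\infty$,
\begin{align}
\frac{(r_*,\,\Delta_*)}{r_h}&\simeq(\hat r,\,\hat\Delta)\,\Big(\frac{48\lambda}{r_h^4}\Big)^{1/4},\\
\frac{\pi q_*^2-4\pi r_h^2}{4\pi r_h^2}&\simeq\frac{\hat q^2}4\,\Big(\frac{48\lambda}{r_h^4}\Big)^{1/2}.
\end{align}
These are the growth laws of the distortion, the duration and the relative area increment. By monotonicity, $\hat r\ell$, $\hat q\ell$ and $\hat\Delta\ell$ are also the best possible mass-independent lower bounds.

The constants can be bracketed. The inequality $f_0<r^2$ gives $\hat q>1$. Equation~\eqref{f0} gives $f_0\ge19/27$ at $r^2=2$, which we insert in \eqref{qup}. Together with \eqref{main2}, this yields
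\be
1<\hat q\le\frac{9\sqrt2}7,\qquad
\frac12\le\frac{\hat r}{\hat q}\le1,\qquad
2\le\frac{\hat\Delta}{\hat q}\le1+\frac\pi2 .
\ee

The photon ring has a simple limit too. Since $h_0<2$ for all $r>0$, we have $r_{\rm ph}/\ell\to0$. For any fixed $r$, we have $\ell<q_{\rm ph}\le r/\sqrt{f(r)}$. Letting first $M\to0$ and then $r\to0$ gives $q_{\rm ph}/\ell\to1$. Table~\ref{tab} collects these results.

\begin{table}[t]
\centering
\begin{tabular}{ccc}
\toprule
 & \quad Any coupling \quad & \quad ECG, $\lambda/M^4\to\infty$\\
\midrule
$q_*$ & $>\max(\ell,\,q_*^{\rm GR})$ & $\hat q\,\ell$\\
$r_*$ & $>\max(\ell/2,\,r_*^{\rm GR})$ & $\hat r\,\ell$\\
$\Delta_*$ & $>\max(2\ell,\,\Delta_*^{\rm GR})$ & $\hat\Delta\,\ell$\\
$q_{\rm ph}$ & $>\ell$ & $\ell$\\
$q_c$ & $<\pi r_h$ & $\pi r_h$\\
\bottomrule
\end{tabular}
\caption{Bounds valid in all the theories considered, and leading behavior in ECG at strong coupling. The GR values are those of Eq.~\eqref{GR}, at the same mass.\label{tab}}
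\end{table}

\subsection{Area growth versus entropy}

The Wald entropy of the ECG black hole is known exactly~\cite{BCbh,HM}. With the normalization used in Ref.~\cite{Dias}, and $s=\sqrt{1+48\lambda/r_h^4}$, it is
\[
\frac{S_{\rm Wald}}{\pi r_h^2}=1-\frac{(s-1)(3+2s)}{s+1}+2\sqrt{s^2-1}.
\]
In terms of $\sigma=\sqrt{(s-1)/(s+1)}\in[0,1)$, this becomes
\be
\frac{S_{\rm Wald}}{\pi r_h^2}=5-\sigma^2-\frac4{1+\sigma}.
\ee
Since $4/(1+\sigma)\ge3-\sigma$, the right-hand side never exceeds $9/4$. It tends to $2$ at strong coupling. The entropy thus remains of the order of the horizon area, while the added area exceeds $\pi\ell^2$. For every coupling,
\be
\frac{\Delta\mathcal A_{\rm tot}}{S_{\rm Wald}}>\frac49\,\frac{\sqrt{48\lambda}}{r_h^2},
\ee
so the ratio cannot approach a constant.

Equation~\eqref{horECG} gives $M\simeq2r_h^3/3\ell^2$ at strong coupling. The precise behavior is therefore
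\be
\frac{\Delta\mathcal A_{\rm tot}}{S_{\rm Wald}}\simeq\frac{\hat q^2}2\,\frac{\ell^2}{r_h^2}\simeq\frac{\hat q^2}2\Big(\frac{2\ell}{3M}\Big)^{2/3}\propto\Big(\frac\lambda{M^4}\Big)^{1/6}.
\ee
The divergence is slow in $\lambda/M^4$, and sets in beyond the range $\lambda\lesssim M^4$ explored numerically. It is not special to ECG. Small BHs have $S_{\rm Wald}\propto M^{2/3}$ in the whole family~\cite{BCuniv}, so \eqref{main1} implies a growth of order $(\ell/M)^{2/3}$ in each theory.

The divergence comes entirely from generators that enter through the caustic. Those that originate on the horizon of the small BH cover the area $\pi q_c^2$. By Eq.~\eqref{qc}, in ECG,
\be
\frac{\pi q_c^2}{4\pi r_h^2}\to\frac{\pi^2}4,\qquad
\frac{\pi q_c^2}{S_{\rm Wald}}\to\frac{\pi^2}2 .
\ee
This completes the proof of result (iii).

\section{Discussion and Conclusion\label{sec:Disc}}

We have bounded the EMR merger at all couplings in an infinite family of higher derivative theories, and identified its strong coupling limit in ECG. The size of the merger is set by $2M+\ell$, up to factors of order one. When $M\ll\ell$, it is governed by a curved region much larger than the horizon of the small BH. The duration then no longer depends on the mass. In ECG it obeys $\lambda<\Delta_*^4/768$ for any mass.

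The results also account, in these theories, for the kind of correlation seen in Refs.~\cite{Dias,FLR}. By \eqref{main2}, the duration is fixed by the added area to within a factor of $1.29$. At strong coupling in ECG, both follow the impact parameter of the photon ring, since $\Delta_*/q_{\rm ph}\to\hat\Delta$ and $q_*/q_{\rm ph}\to\hat q$. They do not follow its radius, since $r_*/r_{\rm ph}\to\infty$.

The scope is that of the ray-tracing method. The horizon is defined by the light cones of the metric, and the large BH must be much larger than both $M$ and $\ell$. The duration $\Delta_*$ is a property of the horizon, and its relation to a waveform is only qualitative. For $M\lesssim\ell$ we treat the higher derivative action as exact, outside the regime of effective field theory. Instabilities have been reported for ECG black holes when the cubic terms are unsuppressed~\cite{DFT}, and we do not address stability.

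Two questions remain. We have characterized and bracketed $\hat r$, $\hat q$ and $\hat\Delta$, but their precise values require integrating the parameter-free equation~\eqref{massless}. And although we have proved monotonicity in $M$ at fixed $\lambda$, we have not proved monotonicity in $\lambda$ at fixed $M$, which Ref.~\cite{Dias} observed for $r_*$.

\appendix

\section{Existence of the ECG backgrounds}

The limit in Section~\ref{sec:limit} uses BHs of arbitrarily small mass. We check here that the shooting construction of Ref.~\cite{BCbh} succeeds for every $M>0$.

Set $\ell=1$, fix $p$ and $r_h$ by Eq.~\eqref{horECG}, and leave $Q(r_h)=a$ free. Consider the system
\[
\dot f=P,\qquad\dot P=2P-Q,\qquad\dot X=-rg/f ,
\]
with $Q=4r^3X/h$. Equation~\eqref{gdot} reduces to
\[
\dot g=P(3-\chi^2)-Q(1+A\chi/r^2).
\]
Both $g$ and $f$ vanish at $r_h$. So $g/f$ is the ratio of the averages of $\dot g$ and $P$ over $[\ln r_h,\ln r]$, and this is regular because $p>0$. Picard iteration gives a smooth local solution that depends continuously on $a$. It obeys Eq.~\eqref{EOM}, since $fX-\Xi$ is constant and vanishes at $r_h$.

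Follow the solution while $P>0$ and $f<1$. As long as $Q\ge0$, we have $h<3$, $\chi<1$ and $rA>2M$, and Eq.~\eqref{EOM} keeps $Q$ finite. The solution can then end only at a zero of $P$.

Let $I$ be the set of $a$ for which $Q$ becomes negative. Let $J$ be the set for which $P$ reaches zero, with $Q>0$ up to and including that point. These sets are disjoint and open, and $I$ contains every $a<0$. The set $J$ contains every $a>9$. Indeed, while $Q>9$ we have $\dot g<0$, so $X$ increases, $h$ decreases and $Q$ keeps growing until $P=0$.

By connectedness, some $a$ lies in neither set, and its solution has $Q\ge0$. A zero of $Q$ with $P>0$ is impossible: by the argument following \eqref{key}, $Q$ would turn negative immediately afterwards. At a common zero of $P$ and $Q$ we would have $rA=2M$ and $(rA)^{\cdot}>0$, contradicting $rA>2M$ at smaller radii. So the solution extends to infinity with $P>0$ and $Q>0$.

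Finally, if $f$ tended to a limit below $1$, Eq.~\eqref{EOM} would make $hQ$ grow like $r^4$. This contradicts $\int hQ\,d\ln r\le H(r_h)$, so $f\to1$.

\begin{thebibliography}{99}

\bibitem{Berti} E. Berti {\it et al.}, Testing general relativity with present and future astrophysical observations, Class. Quantum Grav. {\bf 32}, 243001 (2015).

\bibitem{EM} R. Emparan and M. Mart\'inez, Exact event horizon of a black hole merger, Class. Quantum Grav. {\bf 33}, 155003 (2016), arXiv:1603.00712.

\bibitem{Dias} J. M. Dias, A. M. Frassino, D. C. Lopes, V. D. Paccoia, and J. V. Rocha, Impact of higher derivative corrections to general relativity on black hole mergers, Phys. Rev. D {\bf 110}, 124025 (2024), arXiv:2407.12947.

\bibitem{ECG} P. Bueno and P. A. Cano, Einsteinian cubic gravity, Phys. Rev. D {\bf 94}, 104005 (2016).

\bibitem{FLR} A. M. Frassino, D. C. Lopes, and J. V. Rocha, Extreme mass ratio head-on collisions of black holes in Einstein-scalar-Gauss-Bonnet theory, arXiv:2603.08839.

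\bibitem{PW} M. H. Protter and H. F. Weinberger, {\it Maximum Principles in Differential Equations} (Prentice-Hall, 1967).

\bibitem{Hod} S. Hod, Upper bound on the radii of black-hole photonspheres, Phys. Lett. B {\bf 727}, 345 (2013).

\bibitem{HKM} R. A. Hennigar, D. Kubiz\v n\'ak, and R. B. Mann, Generalized quasitopological gravity, Phys. Rev. D {\bf 95}, 104042 (2017).

\bibitem{BCuniv} P. Bueno and P. A. Cano, Universal black hole stability in four dimensions, Phys. Rev. D {\bf 96}, 024034 (2017), arXiv:1704.02967.

\bibitem{BCH} P. Bueno, P. A. Cano, and R. A. Hennigar, (Generalized) quasi-topological gravities at all orders, Class. Quantum Grav. {\bf 37}, 015002 (2020).

\bibitem{BCbh} P. Bueno and P. A. Cano, Four-dimensional black holes in Einsteinian cubic gravity, Phys. Rev. D {\bf 94}, 124051 (2016), arXiv:1610.08019.

\bibitem{HM} R. A. Hennigar and R. B. Mann, Black holes in Einsteinian cubic gravity, Phys. Rev. D {\bf 95}, 064055 (2017).

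\bibitem{PS} P. Pucci and J. Serrin, {\it The Maximum Principle} (Birkh\"auser, 2007).

\bibitem{DFT} A. De Felice and S. Tsujikawa, Excluding static and spherically symmetric black holes in Einsteinian cubic gravity with unsuppressed higher-order curvature terms, arXiv:2305.07217.

\end{thebibliography}

\end{document}
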